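\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Random Priority on a Line:\\ Three Complexity Results for Object Allocation\\ with Structured Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The random priority rule is easy to run, but its assignment probabilities are \#P-hard to compute. When the $n$ agents have only $T$ distinct preferences, \citet{am14} compute them in time $n^{O(T)}$, and they leave open whether the problem is fixed-parameter tractable in $T$. (i) We prove that it is \#W[1]-hard, and that under the Exponential Time Hypothesis no algorithm runs in time $g(T)\,n^{o(T)}$. This holds even if agents and objects are points on a line, closer objects are preferred, and everyone has the same favorite object. (ii) On this same domain, the problem is \#P-complete. Hence neither single-peakedness nor single-crossingness makes it tractable. (iii) For single-peaked preferences, the probabilities can be computed in polynomial time if no interval of objects contains many more peaks than objects.
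\end{abstract}

\section{Introduction}

Suppose that $n$ indivisible objects are to be handed out to $n$ agents, one each, without money. A common way to proceed is to order the agents uniformly at random and to let each in turn take her favorite among the remaining objects. This is the ``random priority rule'' \citep{as98}.\footnote{It is also called ``random serial dictatorship''.} Drawing an allocation from it is trivial. Telling an agent her chances is not: computing the probability that a given agent receives a given object is \#P-complete \citep{abb13,ss15}. Saban and Sethuraman ask under which conditions this computation becomes tractable.

One natural condition is that the agents fall into few ``types'', agents of the same type having the same preferences. With $T$ types, \citet{am14} compute the probabilities in time $O(Tn^{2T+1})$. This is polynomial for each fixed $T$, but the degree grows with $T$. They pose as an open problem whether this can be avoided, that is, whether the problem is fixed-parameter tractable in the number of types. Our first result answers their question in the negative, under the standard assumptions of parameterized complexity. It also shows that the exponent of their algorithm is optimal up to a constant factor (Theorem~\ref{types}).

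Another natural condition is that preferences have a one-dimensional structure. The objects might be parking spaces along a street, each driver wishing to park near her destination. Such ``Euclidean'' preferences are both single-peaked and single-crossing, and these restrictions make many hard problems of social choice easy \citep{elp22}. Here they do not help. Theorem~\ref{types} holds for Euclidean preferences with a common peak, and our second result is that the problem remains \#P-complete on this domain (Theorem~\ref{sharp}).

Both results come from one construction. We place all agents between two rows of objects. Most agents take objects from the left row for as long as they can. Each of the others switches to the right row if enough of the left row is gone by her turn. The number of orders in which all of these agents switch is a polynomial in their switching thresholds. The geometry forces the thresholds to be increasing, but it does not restrict their residues modulo a prime. We use this freedom to encode an arbitrary matrix, and we read its permanent off one coefficient of the polynomial.

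In these hard instances, all agents compete for one object. Our third result shows that heavy competition of this kind is needed. If preferences are single-peaked and each interval of objects contains at most $h$ more peaks than objects, the probabilities can be computed in time $n^{h+O(1)}$, whatever the number of types (Theorem~\ref{congestion}).

Section~\ref{model} sets up the model and states the two hardness results. Section~\ref{third} gives the algorithmic result and compares our results and methods with earlier work. Section~\ref{conclusion} concludes. All proofs are in the appendix.

\section{Model}\label{model}

Let $N$ be a set of $n$ agents and $O$ a set of $n$ objects. Each $i\in N$ has a strict ranking $P_i$ of $O$, whose first object is her \textbf{peak}. A profile is a list $P=(P_i)_{i\in N}$. A \textbf{type} is a ranking that occurs in $P$, and $T=T(P)$ is the number of types.

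A profile is \textbf{single-peaked} if the objects can be labeled $1,\dots,n$ so that, for each $i\in N$ and each $k$, the $k$ best objects of agent $i$ form an interval. A profile is \textbf{Euclidean} if agents and objects can be placed on the real line so that each agent ranks the objects by increasing distance from her position, without ties. It has a \textbf{common peak} if all agents have the same peak.

\subsection{The random priority rule}

Given an order on $N$, the agents choose in turn, each taking her best object among those not yet taken. For $i\in N$ and $o\in O$, let $RP_{io}(P)$ be the fraction of the $n!$ orders in which agent $i$ takes object $o$. We study the following problem.

\paragraph{RP-Probability:} Given $P$, $i$, and $o$, compute the integer $n!\,RP_{io}(P)$.

\bigskip

\begin{example}\label{ex}
\textit{A profile with two rows of objects.} Place objects $\ell_1,\dots,\ell_5$ at increasing distances to the left of the agents, and $r_1,r_2$ at increasing distances to their right. There are five agents of type 0, one of type 1, and one of type 2:
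\begin{align*}
\text{type }0&:\ \ell_1,\ \ell_2,\ \ell_3,\ \ell_4,\ \ell_5,\ r_1,\ r_2\\
\text{type }1&:\ \ell_1,\ \ell_2,\ r_1,\ \ell_3,\ \ell_4,\ r_2,\ \ell_5\\
\text{type }2&:\ \ell_1,\ r_1,\ \ell_2,\ \ell_3,\ r_2,\ \ell_4,\ \ell_5.
\end{align*}
An agent $i$ of type 0 receives $r_2$ only if she is last. If she is last, she receives it unless the agents of types 1 and 2 both go right. Let $v_1\le v_2\le 4$ be the numbers of type-0 agents preceding the first and the second of these two agents. If type 1 comes first, both go right when $v_1\ge2$ and $v_2\ge3$, which leaves five possibilities. If type 2 comes first, both go right when $v_1\ge1$ and $v_2\ge4$, which leaves four. Hence
\[
RP_{ir_2}(P)=\frac{6!-4!\cdot 9}{7!}=\frac1{10}.
\]
\end{example}

\subsection{The first complexity result: The number of types must appear in the exponent}

A problem with parameter $T$ is \textbf{fixed-parameter tractable} if it can be solved in time $g(T)\,n^{O(1)}$ for some computable function $g$. We use two known results on cliques of size $k$ in graphs with $q$ vertices. First, counting them is \#W[1]-complete with parameter $k$ \citep{fg04}. Second, under the Exponential Time Hypothesis (ETH), their existence cannot be decided in time $g(k)\,q^{o(k)}$ for any computable $g$ \citep{chkx06}. All our reductions are Turing reductions.

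\begin{theorem}\label{types}
RP-Probability is \#W[1]-hard with respect to the number of types, even for Euclidean profiles with a common peak. In particular, it is not fixed-parameter tractable unless $\mathrm{FPT}=\#\mathrm{W}[1]$. Under ETH, it cannot be solved on these profiles in time $g(T)\,n^{o(T)}$ for any computable $g$.
\end{theorem}

The theorem remains true if integer positions of magnitude $O(n^2)$ that induce the profile are part of the input.

The proof rests on the next lemma. Let $A$ be a $K\times s$ matrix, and let $m=(m_1,\dots,m_s)$ be positive integers with sum $K$. Define
\[
C(A,m)=\text{the coefficient of }x_1^{m_1}\cdots x_s^{m_s}\text{ in }\prod_{k=1}^K\Big(\sum_{t=1}^s A_{kt}x_t\Big).
\]

\begin{lemma}\label{key}
Let $p>K(K+1)/2$ be a prime and let $A$ have entries in $\F_p$. Then $C(A,m)\in\F_p$ can be computed in time polynomial in $p$, using an oracle for RP-Probability. Each query is a Euclidean profile with a common peak, at most $s+1$ types, and at most $p(Ks+1)+K$ agents.
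\end{lemma}

Thus, each variable costs one type, while the number of factors affects only the number of agents. To obtain Theorem~\ref{types}, we express the number of cliques of size $k$ through such coefficients with $s=2k+1$.

\subsection{The second complexity result: The problem is \#P-complete on a line}

If $s=K$ and $m=(1,\dots,1)$, then $C(A,m)$ is the permanent of $A$. Computing the permanent of a $0$--$1$ matrix is \#P-complete \citep{valiant79}. This leads to our second result.

\begin{theorem}\label{sharp}
RP-Probability is \#P-complete for Euclidean profiles with a common peak. Hence it is \#P-complete for single-peaked profiles and for single-crossing profiles.
\end{theorem}

Two other rules have the same assignment probabilities as random priority. Each draws an endowment profile uniformly at random and then lets the agents trade. One trades by Top Trading Cycles \citep{knuth96,as98}. The other, defined for single-peaked preferences, trades by the crawler of \citet{bade19}; see \citet[Theorem 3]{th22}. This gives part (a) of the next corollary. Part (b) concerns a single aggregate number.

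\begin{cor}\label{cost}
The hardness statements in Theorems~\ref{types} and~\ref{sharp} also hold for computing
\begin{itemize}
\item[(a)] the assignment probabilities of Top Trading Cycles from random endowments and of the crawler from random endowments;
\item[(b)] the expected total distance between the agents and their objects under random priority, given their positions on the line.
\end{itemize}
\end{cor}

\section{The third complexity result: Bounded congestion makes the problem tractable}\label{third}

Let $P$ be single-peaked with respect to a given labeling of the objects. For each interval $I\subseteq O$, let $N(I)$ be the set of agents whose peaks are in $I$. The \textbf{congestion} of $P$ is
\[
h=\max_{I}\big(|N(I)|-|I|\big).
\]
It equals $0$ if all peaks are distinct and $n-1$ if there is a common peak. Small congestion allows conflicts over many objects, and a displaced agent may displace another, and so on along the whole line.

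\begin{theorem}\label{congestion}
For single-peaked profiles with congestion $h$, RP-Probability can be solved in time $n^{h+O(1)}$.
\end{theorem}

The reason is that an agent never passes over an available object. So the available objects cut the line into intervals that evolve independently. When an interval has just been used up, at most $h$ agents with peaks in it are still waiting, and we can afford to record who they are.

\subsection{Discussion}

The hardness results of \citet{abb13} and \citet{ss15} are for unrestricted preferences and place no bound on the number of types. \citet{ch24} deduce from them that the expected total distance is \#P-hard to compute in general metric spaces. Theorems~\ref{types} and~\ref{sharp} and Corollary~\ref{cost} strengthen these results to the line. The model of \citet{am14} allows unacceptable objects and fewer objects than agents. Ours is a special case, so Theorem~\ref{types} applies to it. To our knowledge, no lower bound in terms of the number of types was known, even for unrestricted preferences.

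For unrestricted preferences, \citet{ss15} also show that it is NP-complete to decide whether $RP_{io}(P)>0$. That source of difficulty disappears on our domain, so the hardness that we find is a matter of counting alone.

\begin{prop}\label{support}
For single-peaked profiles, whether $RP_{io}(P)>0$ can be decided in polynomial time.
\end{prop}

Several tools in our proofs are known. Interpolation and Chinese remaindering are standard in counting reductions \citep{valiant79}. The polynomials $\Gamma_k$ of Appendix~\ref{appA} are a discrete version of the Gon\v{c}arov polynomials, which \citet{ky03} relate to parking functions. Forcing numbers to be equal through their sum and the sum of their squares goes back to \citet{behrend46}, and is applied to cliques by \citet{alw14}. Recovering a polynomial as the first-order term of a product of linear forms is familiar from algebraic complexity \citep{kumar20}. Finally, up to factorials, $C(A,m)$ is the permanent of a matrix of rank at most $s$, which \citet{barvinok96} computes in polynomial time for fixed $s$. We prove the hardness of this intermediate problem to keep the paper self-contained, and claim no priority for that step. The new ingredient is Lemma~\ref{key}.

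\section{Conclusion}\label{conclusion}

We have settled the question of \citet{am14}. Unless $\mathrm{FPT}=\#\mathrm{W}[1]$, random priority probabilities are not fixed-parameter tractable in the number of types, and under ETH the exponent must grow linearly with that number. Restricting preferences to a line changes neither this conclusion nor \#P-completeness. Bounding the congestion of a single-peaked profile does restore tractability.

Our lower bounds concern exact computation. Additive approximations are easily obtained by sampling. We do not know whether the probabilities can be efficiently approximated within a constant factor for single-peaked profiles, nor whether the problem is fixed-parameter tractable in the congestion.

\appendix

\section{Proof of Lemma~\ref{key}}\label{appA}

Fix $K$, $s$, and $m$. Consider integers $M$ and $u_{kt}$, for $1\le k\le K$ and $1\le t\le s$, such that
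\begin{equation}\label{chain}
0<u_{1s}<\dots<u_{11}<u_{2s}<\dots<u_{21}<\dots<u_{Ks}<\dots<u_{K1}<M.
\end{equation}
We associate with them a profile with $n=M+K$ agents. The objects are the ``left'' objects $\ell_1,\dots,\ell_M$ and the ``right'' objects $r_1,\dots,r_K$. There are $M$ agents of type 0 and, for each $t\in\{1,\dots,s\}$, there are $m_t$ agents of type $t$. We call the $K$ agents of types $1,\dots,s$ \textbf{flexible}.

For $v\in\{0,\dots,M-1\}$, let $\lambda(v)$ be the number of pairs $(k,t)$ with $u_{kt}\le v$, and let $\theta(v)=(v+1)/(M+1)$. The positions are
\begin{align*}
\ell_{v+1}&:\ -\big(Ks+\lambda(v)+\theta(v)\big), & r_k&:\ Ks+ks+1,\\
\text{type }0&:\ -Ks/2, & \text{type }t\ge1&:\ t/2.
\end{align*}
Multiplying by $2(M+1)$ turns them into integers of magnitude $O(n^2)$, since $Ks<M$. Let $P$ be the induced profile.

\begin{claim}\label{geometry}
Each agent ranks the left objects in the order $\ell_1,\dots,\ell_M$ and the right objects in the order $r_1,\dots,r_K$. Type 0 prefers every left object to every right object. Type $t\ge1$ prefers $r_k$ to $\ell_{v+1}$ if and only if $v\ge u_{kt}$. There are no ties, and $\ell_1$ is a common peak.
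\end{claim}

\begin{proof}
All agents lie strictly between $\ell_1$ and $r_1$, and $\lambda+\theta$ is increasing. This gives the first statement. Since $\lambda\le Ks$ and $\theta<1$, type 0 is at distance less than $3Ks/2+1$ from every left object. She is at distance at least $3Ks/2+s+1$ from every right object.

For type $t\ge1$, the distance to $\ell_{v+1}$ minus the distance to $r_k$ is
\[
\lambda(v)+\theta(v)-(ks+1-t).
\]
This is not an integer, and it is positive if and only if $\lambda(v)\ge ks+1-t$. By \eqref{chain}, $u_{kt}$ is the $(ks+1-t)$-th smallest threshold, so this condition says that $v\ge u_{kt}$. Finally, all thresholds are positive, so everyone prefers $\ell_1$ to $r_1$.
\end{proof}

For a polynomial $F(w)$, let $\mathcal S F$ be the polynomial satisfying $(\mathcal SF)(w)=\sum_{j=0}^{w-1}F(j)$ for all integers $w\ge0$. The operator $\mathcal S$ is linear, and $\mathcal S1=w$. It maps $w^j$ to a polynomial of degree $j+1$ with no constant term, whose denominators divide $(j+1)!$. For indeterminates $a_1,\dots,a_K$, define
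\[
\Gamma_0(w)=1,\qquad \Gamma_k(w)=(\mathcal S\Gamma_{k-1})(w)-(\mathcal S\Gamma_{k-1})(a_k)\quad(1\le k\le K).
\]
Then $\Gamma_k$ is a polynomial in $w,a_1,\dots,a_k$ of degree $k$ in $w$, with coefficients in $\mathbb Z[1/K!]$.

Let $\mathcal T$ be the set of sequences $\tau=(\tau_1,\dots,\tau_K)$ in which each $t\in\{1,\dots,s\}$ occurs $m_t$ times. Let $a_{kt}=u_{kt}+k-1$ and
\[
W=\sum_{\tau\in\mathcal T}\Gamma_K\big(n-1;\,a_{1\tau_1},\dots,a_{K\tau_K}\big).
\]

\begin{claim}\label{count}
The number $W$ is an integer, and for each agent $i$ of type 0,
\[
n!\,RP_{ir_K}(P)=(n-1)!-(M-1)!\,m_1!\cdots m_s!\;W.
\]
\end{claim}

\begin{proof}
Agent $i$ ranks $r_K$ last, so she takes it only if she is last. Suppose that she is last. The remaining object is then $\ell_M$ or $r_K$. If it is $\ell_M$, no agent of type 0 has taken a right object, so all $K$ flexible agents have. Conversely, if they all have, then $r_K$ is gone. So we must count the orders of the other $n-1$ agents in which every flexible agent takes a right object.

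Such an order specifies a sequence $\tau\in\mathcal T$ of types for the flexible agents. It also specifies integers $0\le w_1<\dots<w_K<n-1$, where $w_k$ is the number of agents preceding the $k$-th flexible agent. Each choice of $\tau$ and $(w_k)$ arises from $(M-1)!\,m_1!\cdots m_s!$ orders.

Suppose that the first $k-1$ flexible agents have taken right objects. Then the $k$-th chooses between $r_k$ and $\ell_{v+1}$, where $v=w_k-(k-1)\le M-1$. By Claim~\ref{geometry}, she takes $r_k$ if and only if $w_k\ge a_{k\tau_k}$.

Fix $\tau$ and write $a_k=a_{k\tau_k}$. By \eqref{chain}, $0<a_1<\dots<a_K<n-1$. We show by induction on $k$ that, for each integer $w\ge a_k$, the number of sequences $w_1<\dots<w_k<w$ with $w_j\ge a_j$ for all $j$ is $\Gamma_k(w)$. This is clear for $k=0$, with $a_0=0$. For $k\ge1$, condition on $w_k$. Since $w_k\ge a_k\ge a_{k-1}$, the number is
\[
\sum_{w_k=a_k}^{w-1}\Gamma_{k-1}(w_k)=\Gamma_k(w).
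\]
Taking $k=K$ and $w=n-1$, and summing over $\tau$, proves the claim.
\end{proof}

Let $d_k=K+(K-1)+\dots+(K+1-k)$, so that $d_0=0$ and $d_K=K(K+1)/2$.

\begin{claim}\label{leading}
Substitute $a_k=\alpha_kz^{K+1-k}$ for each $k$. Then $\Gamma_K(0)$ is a polynomial in $z$ of degree at most $d_K$, and its coefficient of $z^{d_K}$ is $(-1)^K\alpha_1\cdots\alpha_K$.
\end{claim}

\begin{proof}
Treat the $\alpha_k$ as constants, and define the $k$-weight of a monomial $w^jz^e$ to be $j(K-k)+e$. We show by induction on $k$ that
\begin{equation}\label{weights}
\Gamma_k(w)=(-1)^k\alpha_1\cdots\alpha_k\,z^{d_k}+(\text{terms of $k$-weight less than }d_k).
\end{equation}
This holds for $k=0$. Suppose that it holds for $k-1$. Applying $\mathcal S$ raises the $(k-1)$-weight by at most $K+1-k=d_k-d_{k-1}$. Therefore
\[
(\mathcal S\Gamma_{k-1})(w)=(-1)^{k-1}\alpha_1\cdots\alpha_{k-1}\,z^{d_{k-1}}w+(\text{terms of $(k-1)$-weight less than }d_k).
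\]
Every term here is divisible by $w$, so its $k$-weight is smaller than its $(k-1)$-weight, and hence less than $d_k$. Substituting $w=\alpha_kz^{K+1-k}$ turns a monomial into a multiple of the power of $z$ given by its $(k-1)$-weight. So $(\mathcal S\Gamma_{k-1})(a_k)$ equals $(-1)^{k-1}\alpha_1\cdots\alpha_kz^{d_k}$ plus lower powers of $z$. Subtracting gives \eqref{weights}. Now set $k=K$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Let $z\in\F_p$. Choose the integers in \eqref{chain} from left to right, each as small as possible subject to
\[
u_{kt}+k-1\equiv A_{kt}z^{K+1-k}\pmod p,\qquad M+K-1\equiv0\pmod p.
\]
Each exceeds its predecessor by at most $p$, so $M\le p(Ks+1)$. By Claim~\ref{count}, one oracle call and an exact division of integers give $W$.

Since $p>K$, the coefficients of $\Gamma_K$ can be reduced modulo $p$. Hence, in $\F_p$, the number $W$ equals
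\[
\Phi(z)=\sum_{\tau\in\mathcal T}\Gamma_K\big(0;\,A_{1\tau_1}z^{K},A_{2\tau_2}z^{K-1},\dots,A_{K\tau_K}z\big).
\]
By Claim~\ref{leading}, $\Phi$ has degree at most $d_K$, and its coefficient of $z^{d_K}$ is
\[
(-1)^K\sum_{\tau\in\mathcal T}\prod_{k=1}^KA_{k\tau_k}=(-1)^KC(A,m).
\]
Since $p>d_K$, we can evaluate $\Phi$ at $d_K+1$ distinct points and interpolate. As $s\le K<p$, this takes time polynomial in $p$.
\end{proof}

\section{Proof of Theorem~\ref{types}}\label{appB}

Let $G$ be a graph on $V=\{1,\dots,q\}$, and let $k\ge1$. Let $\kappa$ be the number of sequences $(u_1,\dots,u_k)$ of pairwise adjacent vertices. This is $k!$ times the number of cliques of size $k$. We compute $\kappa$ in three steps.

\medskip\noindent\textbf{Step 1: Express $\kappa$ as a coefficient of a product of forms in two variables each.}

For $u\in V$, let $c(u)=u+(kq+1)u^2$. For all $u,u_1,\dots,u_k\in V$,
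\begin{equation}\label{average}
c(u_1)+\dots+c(u_k)=k\,c(u)\quad\iff\quad u_1=\dots=u_k=u.
\end{equation}
Indeed, reducing the left equation modulo $kq+1$ gives $\sum_ju_j=ku$, since both sides lie between $1$ and $kq$. Then $\sum_ju_j^2=ku^2$, and so $\sum_j(u_j-u)^2=0$.

Let $B=k\,c(q)+1$, $D=B^2$, and $e(u,v)=c(u)+B\,c(v)$. A sum of $k$ numbers $e(u_j,v_j)$ has two digits in base $B$, namely $\sum_jc(u_j)$ and $\sum_jc(v_j)$. Define two subsets of $\{1,\dots,D-1\}$ by
\begin{align*}
R&=\{k\,c(u)+Bb:\ u\in V,\ 0\le b<B\},\\
R'&=\{b+Bk\,c(v):\ v\in V,\ 0\le b<B\}.
\end{align*}
For $i,j\in\{1,\dots,k\}$, let $E_{ij}$ be the set of ordered pairs of adjacent vertices if $i\ne j$, and let $E_{ii}=\{(u,u):u\in V\}$. In the $2k+1$ variables $x_0,x_1,\dots,x_k,y_1,\dots,y_k$, define
\[
F_{ij}=\sum_{(u,v)\in E_{ij}}x_i^{e(u,v)}y_j^{D-e(u,v)},\qquad
X_i=\sum_{e\in R}x_i^{D-e}x_0^{e},\qquad
Y_j=\sum_{e\in R'}y_j^{e}x_0^{D-e}.
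\]
These are $Q=k^2+2k$ forms of degree $D$. Call them $f_1,\dots,f_Q$, and let
\[
\mu=x_0^{kD}\prod_{i=1}^kx_i^{D}\prod_{j=1}^ky_j^{kD}.
\]

\begin{claim}\label{cliques}
The coefficient of $\mu$ in $f_1\cdots f_Q$ is $\kappa$.
\end{claim}

\begin{proof}
A term of the product selects $(u_{ij},v_{ij})\in E_{ij}$, $e_i\in R$, and $e'_j\in R'$ for all $i$ and $j$. The exponents of $x_i$ and $y_j$ are those in $\mu$ if and only if
\[
e_i=\sum_je(u_{ij},v_{ij})\quad\text{and}\quad e'_j=\sum_ie(u_{ij},v_{ij}).
\]
If these equations hold for all $i$ and $j$, the exponent of $x_0$ is $\sum_ie_i+kD-\sum_je'_j=kD$, as required.

By \eqref{average}, the first sum belongs to $R$ if and only if $u_{ij}$ does not depend on $j$. The second belongs to $R'$ if and only if $v_{ij}$ does not depend on $i$. So the terms equal to $\mu$ correspond one-to-one to the pairs of sequences $(u_i)$ and $(v_j)$ with $(u_i,v_j)\in E_{ij}$ for all $i$ and $j$. This condition says that the two sequences coincide and consist of pairwise adjacent vertices.
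\end{proof}

\medskip\noindent\textbf{Step 2: Pass to products of linear forms.}

Let $K=QD$, and let $p>K(K+1)/2$ be a prime. We work over $\F_p$. Let $f(\xi,\eta)$ be one of the $Q$ forms, where $\xi$ and $\eta$ are its two variables. It has no term $\xi^D$, so $f(\xi,1)$ has degree less than $D$. Since $p>D$, Lagrange interpolation at $1,\dots,D$ gives
\[
f(\xi,\eta)=\sum_{r=1}^D\gamma_r\,\eta\prod_{r'\ne r}(\xi-r'\eta),\qquad\text{where }\gamma_r=\frac{f(r,1)}{\prod_{r'\ne r}(r-r')}.
\]
Define
\[
H_f(\varepsilon)=\prod_{r=1}^D\big(\xi-r\eta+\varepsilon\gamma_r\eta\big).
\]
Then $H_f(\varepsilon)-H_f(0)$ equals $\varepsilon f$ plus higher powers of $\varepsilon$. Let $\Psi(\varepsilon)$ be the coefficient of $\mu$ in
\begin{equation}\label{product}
\prod_{a=1}^Q\big(H_{f_a}(\varepsilon)-H_{f_a}(0)\big).
\end{equation}
The polynomial $\Psi$ has degree at most $K$. By Claim~\ref{cliques}, its coefficient of $\varepsilon^Q$ is $\kappa$ modulo $p$.

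For each $\varepsilon\in\F_p$, expanding \eqref{product} gives a signed sum of $2^Q$ products, each of $K$ linear forms in $s=2k+1$ variables. Lemma~\ref{key} computes the coefficient of $\mu$ in each of them. So we can evaluate $\Psi$ at $K+1$ points, interpolate, and obtain $\kappa$ modulo $p$.

\medskip\noindent\textbf{Step 3: Recover $\kappa$ and bound the running time.}

Run Step 2 for the first $k\lceil\log_2q\rceil+1$ primes that exceed $K(K+1)/2$. Their product exceeds $q^k\ge\kappa$, so the Chinese remainder theorem gives $\kappa$.

We have $K=O(k^6q^6)$. By Chebyshev's estimates, the primes used are bounded by a fixed polynomial in $kq$. So the reduction takes time $2^{k^2+2k}(kq)^{O(1)}$, and each query has at most $2k+2$ types and $(kq)^{O(1)}$ agents. The exponents $O(1)$ are absolute constants.

This is a parameterized Turing reduction from counting cliques, which proves \#W[1]-hardness. An algorithm running in time $g(T)\,n^{o(T)}$ would count cliques of size $k$ in time $g'(k)\,q^{o(k)}$ for a computable $g'$, contradicting ETH. \qed

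\section{Proofs of Theorem~\ref{sharp} and Corollary~\ref{cost}}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The problem is in \#P, since the outcome of each order can be computed in polynomial time. Let $A$ be a $K\times K$ matrix with entries in $\{0,1\}$. Apply Lemma~\ref{key} with $s=K$ and $m=(1,\dots,1)$, for the first $K^2$ primes that exceed $K(K+1)/2$. These primes are bounded by a polynomial in $K$, and their product exceeds $K!$. So the residues determine the permanent of $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cost}]
Part (a) follows from the equivalences cited before the corollary. For part (b), it suffices to compute the number $W$ of Appendix~\ref{appA} from expected total distances.

Let $\beta$ be the expected number of type-0 agents who receive right objects. Move all type-0 agents to the left by $1/2$. They remain to the right of $\ell_1$, their preferences are unchanged, and the expected total distance increases by $\beta-M/2$. So two oracle calls give $\beta$.

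Now move $r_K$ to the right by $s+1$, so that everyone ranks it last. Two more calls give the corresponding number $\beta'$ for this new profile. An order has the same outcome in both profiles unless, in the original profile, someone takes $r_K$ while a left object is available. In that case all right objects go to flexible agents, and she is the last of them. Counting as in Claim~\ref{count}, there are $M!\,m_1!\cdots m_s!\,W$ such orders. In each of them, no type-0 agent receives a right object in the original profile, and exactly one does in the new profile. Hence
\[
n!\,(\beta'-\beta)=M!\,m_1!\cdots m_s!\,W. \qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{congestion} and Proposition~\ref{support}}

The \textbf{neighbors} of a nonempty interval are the at most two objects adjacent to it. A sequence of distinct agents \textbf{fills} a set of objects if these agents, choosing in turn from $O$, take exactly that set.

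\begin{lemma}\label{separate}
Let $I_1,\dots,I_q$ be nonempty intervals, any two of which are separated by at least one object. A sequence fills their union if and only if all its agents have peaks in the union and, for each $j$, its subsequence of agents in $N(I_j)$ fills $I_j$.
\end{lemma}

\begin{proof}
Once an agent has chosen, all objects from her peak to her choice are gone. So if a sequence fills the union, each agent's peak and choice lie in the same $I_j$. Moreover, while the neighbors of $I_j$ are available, an agent in $N(I_j)$ takes an object of $I_j$ or a neighbor, and her choice depends only on which objects of $I_j$ are gone. Under either condition of the lemma, induction on the turns therefore shows that each agent makes the same choice in the whole sequence as in her subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{congestion}]
For an interval $I$ and a set $S\subseteq N(I)$ with $|S|=|I|$, let $Z(I,S)$ be the number of orders on $S$ that fill $I$. Set $Z(\emptyset,\emptyset)=1$. Since $|N(I)\setminus S|\le h$, there are at most $n^h$ such sets for each $I$.

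Let $I\neq\emptyset$, and consider the last agent $j$ of such an order and her object $c$. Let $I^-$ and $I^+$ be the parts of $I$ on the two sides of $c$, and let $S^\pm=(S\setminus\{j\})\cap N(I^\pm)$. By Lemma~\ref{separate},
\[
Z(I,S)=\sum_{(j,c)}\binom{|I|-1}{|I^-|}\,Z(I^-,S^-)\,Z(I^+,S^+).
\]
The sum is over the pairs $(j,c)\in S\times I$ such that $|S^-|=|I^-|$, $|S^+|=|I^+|$, and agent $j$ prefers $c$ to each neighbor of $I$. All values of $Z$ can thus be computed in time $n^{h+O(1)}$.

Fix $i$ and $o$, and let $\omega(I)=\frac1{|I|!}\sum_{S\not\ni i}Z(I,S)$. Let $X\subseteq O$ be nonempty, and let $I_1,\dots,I_q$ be the maximal intervals of $O\setminus X$. By Lemma~\ref{separate}, the number of orders in which $X$ is the set of objects available at agent $i$'s turn is
\[
(n-|X|)!\,(|X|-1)!\prod_{j=1}^q\omega(I_j).
\]
We must add these numbers over the sets $X$ that contain $o$ and contain no object that agent $i$ prefers to $o$.

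View such a set as an increasing path from $0$ to $n+1$ that visits $o$ and avoids the preferred objects. Give the step from $a$ to $b$ the weight $\omega(\{a+1,\dots,b-1\})$, where $\omega(\emptyset)=1$. For each number of steps, the total weight of these paths is computed by dynamic programming in polynomial time. All numbers involved have polynomially many bits.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{support}]
If $o$ is the peak of agent $i$, the probability is positive. Otherwise, we claim that it is positive if and only if there is an interval $I$ with two properties:
\begin{itemize}
\item[(1)] $I$ contains every object that agent $i$ prefers to $o$, but not $o$;
\item[(2)] the objects in $I$ can be matched to distinct agents other than $i$, each of whom prefers her object to each neighbor of $I$.
\end{itemize}
This can be tested by solving one bipartite matching problem for each interval.

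If agent $i$ takes $o$ in some order, let $I$ be the maximal interval of objects that are gone at her turn and that contains her peak. Then (1) and (2) hold.

Conversely, suppose that (1) and (2) hold. By single-peakedness, each matched agent prefers her object to every object outside $I$. Among the matchings as in (2), choose one that minimizes the sum of the ranks of the assigned objects. It has no cycle of envy, since trading along such a cycle would lower this sum. So the matched agents can be ordered so that each comes after those whom she envies. In this order, each takes her matched object. If agent $i$ comes next, she takes $o$.
\end{proof}

\end{document}
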